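# Pinning and Unpinning of the Spin Excitation in One Dimensional Systems at BCS-BEC Crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum of the lowest $S=1/2$ excitation of a one dimensional paired Fermi gas without assuming integrability or mean field theory. Ren and Aleiner found it at $k_F=\pi n/2$ in Bethe ansatz and semiclassical calculations, and proposed that it stays there throughout the BCS-BEC crossover. We prove this pinning for arbitrary masses and position dependent interactions, both in single-channel gases and in two-channel gases whose molecules cannot pass through atoms. We then prove that it fails in the two-channel model on which their semiclassical theory is built. At high density, on rings of many soliton lengths, the exact lowest $S=0$ and $S=1/2$ energies of that model converge to one explicit grey soliton dispersion. Its minimum is at zero momentum, and $k_F$ is its maximum.

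## I. Introduction

Solitons leave a direct trace in the quantum spectrum of one dimensional gases. Lieb's type-II branch becomes the grey soliton dispersion at weak coupling [1], and the attractive Yang-Gaudin model has a similar branch [2]. Ren and Aleiner [3] argued that solitons also control the spin excitations. In their picture an unpaired atom binds to a dark soliton, which carries momentum $k_F=\pi n/2$. The $S=1/2$ minimum would then remain at $k_F$ at every coupling, whereas in higher dimensions it moves to zero on the BEC side.

Here we examine this proposal in the full quantum problem. The outcome depends on what happens when a molecule meets an atom. If they cannot pass each other, the pinning is exact at every detuning (Theorem 1). If they pass freely, as in the semiclassical model of Ref. [3], it fails at every detuning once the density is high enough (Theorem 2). In that regime we also obtain the leading dispersion in quadratures, for any fixed ratio of chemical potential to gap.

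Section II reviews what is known. Section III sets up a sign transformation and a classical soliton problem. Sections IV and V use them to prove the two theorems, and Sec. VI states what remains open.

## II. Review of Earlier Results and their Relation to Pinning

The exact evidence for pinning comes from the Yang-Gaudin model and from a fine-tuned model with scalar and vector resonances, solved by asymptotic Bethe ansatz [4]. Ref. [3] added semiclassical calculations in the deep BCS and deep BEC limits of the boson-fermion resonance model [5], with a qualitative argument in between. Other soliton theories of the crossover rest on Bogoliubov-de Gennes equations or effective field theory [6].

There is also evidence in the opposite direction. Baur, Shumway and Mueller found numerically that the three-body ground state of the resonance model changes parity with detuning, and related this to world lines of molecules crossing those of atoms [7]. Heidrich-Meisner *et al.* found by DMRG that FFLO correlations disappear on the BEC side of a lattice version [8]. Neither work determines the many-body $S=1/2$ dispersion.

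Our tools have well known precedents. Section IV combines the sign transformation of Girardeau and of Lieb and Mattis [9], Leggett's argument for rings [10], and the twist of Refs. [11]. For a single-channel gas, its $O(1/L)$ statement is a short step from those works. We add the exact position and strictness of the minimum at finite size, and the extension to atom-molecule conversion.

Section V uses coherent states as in Ref. [12]. That mean field theory should be controlled at a narrow resonance is a familiar idea [13], and the classical minimization at fixed momentum follows Refs. [14]. What is needed here, and proved below, is control of the quantum energy in each sector of fixed particle number and momentum.

## III. General Formalism

We set $\hbar=1$ and consider, on a ring of length $L$,

$$
\hat H=\int dx\Big[\sum_\sigma\frac{\partial_x\hat\psi_\sigma^\dagger\partial_x\hat\psi_\sigma}{2m_\sigma}+\frac{\partial_x\hat b^\dagger\partial_x\hat b}{2m_b}-\epsilon_b\hat b^\dagger\hat b+t_b\big(\hat b^\dagger\hat\psi_\downarrow\hat\psi_\uparrow+h.c.\big)\Big]+\hat V, \tag{3.1}
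$$

with $m_b=m_\uparrow+m_\downarrow$. The conserved numbers $N_\sigma$ count free $\sigma$ atoms plus molecules, and $n=N/L$ with $N=N_\uparrow+N_\downarrow$. We distinguish two cases.

- **Impenetrable models.** The masses are arbitrary. $\hat V$ is any real translation invariant function of the positions, made of a bounded many-body potential and two-body contact terms of finite strength. Either there is no molecular channel, or $t_b\ne0$ and the wave function vanishes whenever an atom and a molecule coincide.
- **The resonance model.** Here $m_\sigma=1/2$, $\hat V=0$, $t_b\neq 0$, and there is no constraint. This is the model of Sec. III of Ref. [3].

### A. Sign Transformation

Take an impenetrable model with $N_\uparrow=N_\downarrow+1$, $N_\downarrow\ge1$ and total mass $M$. Define

$$
k_F=\frac{\pi M}{m_bL}, \tag{3.2}
$$

which is $\pi n/2$ for equal masses.

To let the momentum vary continuously at finite $L$, we define a sector for each real $P$. Translating all particles by $a$ multiplies the wave function by $e^{iPa}$. Carrying an $\uparrow$ atom, a $\downarrow$ atom or a molecule around the ring multiplies it by $e^{iPL}$, $e^{-iPL}$ or $1$. For $P\in(2\pi/L)\mathbb Z$ these are periodic boundary conditions. Let $E(P)$ be the lowest energy in the sector.

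A state has components $\Psi_j(X;Y;Z)$ with $j$ molecules, where $X,Y,Z$ list the positions of $\uparrow$ atoms, $\downarrow$ atoms and molecules. Its energy is

$$
\begin{aligned}
\langle\hat H\rangle={}&\sum_j\int\Big[\sum_i\frac{|\partial_i\Psi_j|^2}{2m_i}+(V-j\epsilon_b)|\Psi_j|^2\Big]\\
&-\sum_jt_j\,\mathrm{Re}\!\int\Psi^*_{j+1}(X;Y;z,Z)\,\Psi_j(z,X;z,Y;Z),
\end{aligned}\tag{3.3}
$$

where $t_j>0$ after a $j$-dependent sign is absorbed into $\Psi_j$.

Let $X_c$ be the center of mass and $s(x)=\mathrm{sgn}\sin(\pi x/L)$. We write $\Psi_j=e^{iPX_c}\Theta_j\Phi_j$, with

$$
\Theta_j=\prod_{i<i'}s(x_{i'}-x_i)\prod_{k<k'}s(y_{k'}-y_k)\prod_{i,a}s(x_i-z_a)\prod_{k,a}s(y_k-z_a). \tag{3.4}
$$

The function $\Phi$ is translation invariant and symmetric in each species. Since $\Psi$ vanishes wherever $\Theta$ jumps, the jumps cost no kinetic energy.

The conversion term is unchanged as well. Conversion preserves $X_c$, and

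$$
\Theta_j(z,X;z,Y;Z)=\Theta_{j+1}(X;Y;z,Z)\prod_as(z-z_a)^2=\Theta_{j+1}(X;Y;z,Z).
$$

The energy of $\Psi$ is therefore $P^2/2M$ plus Eq. (3.3) evaluated on $\Phi$.

Carrying a $\sigma$ atom around the ring multiplies $\Theta$ by $(-1)^{N_\sigma-1}$, and carrying a molecule multiplies it by $(-1)^N=-1$. Now use $M-m_\uparrow=N_\downarrow m_b$ and $M+m_\downarrow=N_\uparrow m_b$. The phases acquired by $\Phi$ for an $\uparrow$ atom, a $\downarrow$ atom and a molecule are then

$$
e^{iN_\downarrow\theta},\qquad e^{-iN_\uparrow\theta},\qquad e^{-i\theta},\qquad\text{where }\theta=\pi\Big(\frac P{k_F}-1\Big). \tag{3.5}
$$

Hence

$$
E(P)=\frac{P^2}{2M}+\varepsilon(\theta), \tag{3.6}
$$

where $\varepsilon$ is $2\pi$-periodic and, by complex conjugation, even.

### B. Grey Soliton

For the resonance model we introduce

$$
\Delta=|t_b|\sqrt{n/2},\qquad\mu=-\frac{\epsilon_b}2,\qquad h=\frac{\Delta^{1/4}}{\sqrt{n/2}},\qquad l_s=\frac1{h\sqrt\Delta}. \tag{3.7}
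$$

Here $l_s$ sets the soliton size and $h$ is the small parameter. At fixed $t_b$ and $\epsilon_b$, both $h$ and $\mu/\Delta$ vanish as $n\to\infty$.

In this subsection and in the proofs of Sec. V we use units with $\Delta=1$. Then $|t_b|=h$, $n=2/h^2$, $l_s=1/h$ and $k_F=\pi/h^2$. The letter $C$ denotes constants that are uniform for bounded $\mu$.

With $\xi_k=k^2-\mu$, the BCS energy density at squared gap $\rho$ is

$$
e(\rho)=\int\frac{dk}{2\pi}\Big(\xi_k-\sqrt{\xi_k^2+\rho}\Big).
$$

It is strictly convex, so $U(\rho)=e(\rho)-e(1)-e'(1)(\rho-1)$ is nonnegative. For a field $\beta(u)$ on a ring of length $\ell=L/l_s$, define

$$
\mathcal E[\beta]=\int du\Big[\tfrac12|\beta'|^2+U(|\beta|^2)\Big],\qquad\mathcal P[\beta]=\mathrm{Im}\int du\,\beta^*\beta', \tag{3.8}
$$

and let $\bar\rho$ be the mean of $|\beta|^2$.

Put $w(\rho)=2\rho U(\rho)/(1-\rho)^2$ and $c^2=w(1)=e''(1)$. We will show that the soliton dispersion is

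$$
W(p)=\min_{0\le v\le c}\big[A(v)+v\|p\|\big],\qquad A(v)=\int_0^1\frac{1-\rho}{\rho}\,[w(\rho)-v^2]_+^{1/2}\,d\rho, \tag{3.9}
$$

where $\|p\|$ is the distance from $p$ to $2\pi\mathbb Z$.

*Shape of $W$.* With $\eta=\omega^2+\xi_k^2$ we have $e''(\rho)=\int dk\,d\omega\,[2\pi(\eta+\rho)]^{-2}$. Taylor's formula and the substitution $y=\rho\lambda/(1-\lambda)$ give

$$
\begin{aligned}
w(\rho)&=2\rho\int_0^1(1-\lambda)\,e''(1-\lambda+\lambda\rho)\,d\lambda\\
&=\int\frac{dk\,d\omega}{2\pi^2}\int_0^\infty\frac{dy}{(1+y/\rho)(1+\eta+y+y\eta/\rho)^2}.
\end{aligned}\tag{3.10}
$$

Thus $w'>0$ for all $\rho>0$, and $w(0)=0$. For $0<v<c$ there is a unique $r\in(0,1)$ with $w(r)=v^2$, and

$$
\Pi(v)\equiv-A'(v)=v\int_r^1\frac{(1-\rho)\,d\rho}{\rho\sqrt{w(\rho)-v^2}}. \tag{3.11}
$$

As $v\to0$, substitute $\rho=rx$ and use $w(\rho)/\rho\to2U(0)>0$. Fatou's lemma gives $\liminf\Pi\ge\int_1^\infty dx/(x\sqrt{x-1})=\pi$. As $v\to c$, we have $A=O((c-v)^{5/2})$.

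For $0<p<\pi$ the minimum in Eq. (3.9) is therefore attained inside $(0,c)$, at a velocity with $\Pi(v)=p$. It follows that $W$ is strictly increasing on $[0,\pi]$. It is also concave there, has Lipschitz constant $c$, and vanishes at $p=0$.

Since $e''$ decreases, Eq. (3.10) gives $w\ge c^2\rho$ on $[0,1]$. For the choice $w=c^2\rho$ one has $A(0)=4c/3$ and $\Pi\le\pi$. Because $A$ is monotone in $w$, we conclude that

$$
W(\pi)\ge4c/3. \tag{3.12}
$$

*Lower bound.* Every periodic field satisfies

$$
\mathcal E[\beta]\ge W(\mathcal P[\beta])-C|\bar\rho-1|. \tag{3.13}
$$

To see this, let $\rho=|\beta|^2$ and choose $v^2=w(\min\{1,\min\rho\})$, so that $w(\rho)\ge v^2$ everywhere. If $v>0$, write $\beta=\sqrt\rho\,e^{i\varphi}$. The energy density is

$$
\Big[\frac{\rho\varphi'^2}2+\frac{v^2(1-\rho)^2}{2\rho}\Big]+\Big[\frac{\rho'^2}{8\rho}+\frac{(1-\rho)^2(w-v^2)}{2\rho}\Big].
$$

The first bracket is at least $v|(\rho-1)\varphi'|$. Its integral is at least $v\|\mathcal P\|$, because $\int\varphi'\in2\pi\mathbb Z$. If $v=0$, this bracket is simply dropped.

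The second bracket is at least $|\rho'|\,|1-\rho|\sqrt{w-v^2}/2\rho$. On the ring, $\rho$ runs twice between its minimum and $\bar\rho$, so this bracket contributes at least $A(v)$ if $\bar\rho\ge1$. If $\bar\rho<1$, the missing part is at most $\int_{\bar\rho}^1\sqrt{2U/\rho}\,d\rho\le C(1-\bar\rho)$. This proves Eq. (3.13).

*Saturation.* Fix $p_1\in(0,\pi)$ and its minimizing velocity $v$. The soliton density $\rho_s$ solves

$$
\rho_s'^2=4(1-\rho_s)^2\,[w(\rho_s)-v^2],\qquad\rho_s(0)=r.
$$

It is even, tends to $1$ exponentially, and has $I\equiv\int(1-\rho_s)^2/\rho_s\,du=p_1/v$.

Restrict $\rho_s$ to $[-\ell/2,\ell/2]$ and divide it by its mean, which is $1-O(1/\ell)$. Call the result $\rho$, and set

$$
\varphi'=\frac p{I_\ell}\,\frac{\rho-1}\rho+\frac p\ell,\qquad I_\ell=\int\frac{(\rho-1)^2}\rho\,du.
$$

Then $\beta=\sqrt\rho\,e^{i\varphi}$ is periodic, with $\bar\rho=1$ and $\mathcal P=p$ exactly. As $\ell\to\infty$,

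$$
\mathcal E[\beta]\to A(v)+\frac{v^2I}2+\frac{p^2}{2I}=W(p_1)+v(p-p_1)+\frac{v(p-p_1)^2}{2p_1}. \tag{3.14}
$$

For any $p\in[0,\pi]$ this tends to $W(p)$ as $p_1\to p$. Other values of $p$ follow by conjugating $\beta$ and multiplying it by $e^{2\pi imu/\ell}$ with integer $m$, which costs $O(1/\ell)$.

## IV. Theory of the Pinned $S=1/2$ Minimum

**Theorem 1.** *Consider any impenetrable model, at any $L$ and any $N_\uparrow=N_\downarrow+1\ge2$. The internal energy $E(P)-P^2/2M$ attains its minimum at the odd multiples of $k_F$ and nowhere else. If $P_*$ is a periodic momentum within $\pi/L$ of $k_F$, then*

$$
E(P_*)\le\inf_PE(P)+C\,n/L, \tag{4.1}
$$

*where $C$ depends only on the masses.*

Let $\Phi$ be a minimizer at angle $\theta$. By Eq. (3.5), $|\Phi|$ is admissible at $\theta=0$. Taking the modulus cannot raise the kinetic or the conversion term in Eq. (3.3), and it leaves the potential term unchanged. Hence $\varepsilon(\theta)\ge\varepsilon(0)$.

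Suppose equality holds. Then $|\Phi|$ is a ground state, and each component obeys a Schrödinger equation with nonnegative sources from its neighbors in $j$. If $|\Phi_j|$ vanished identically, its source from $|\Phi_{j+1}|$ would have to vanish too. So the all-atom component $\Phi_0$ is nonzero. By the strong maximum principle, $|\Phi_0|>0$ on the convex region

$$
x_1<\dots<x_{N_\uparrow}<x_1+L,\qquad y_1<\dots<y_{N_\downarrow}<y_1+L.
$$

Equality of the kinetic energies then forces the phase of $\Phi_0$ to be constant there.

The cyclic shift $(x_1,\dots,x_{N_\uparrow})\to(x_2,\dots,x_{N_\uparrow},x_1+L)$ maps this region to itself and multiplies $\Phi_0$ by $e^{iN_\downarrow\theta}$. The corresponding shift of the $y$'s multiplies it by $e^{-iN_\uparrow\theta}$. Both factors must equal one. Since $N_\uparrow-N_\downarrow=1$, we get $\theta\in2\pi\mathbb Z$, which proves the first statement.

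For the second, multiply the nonnegative minimizer at $\theta=0$ by

$$
\exp\Big[\frac{i\theta}L\Big(N_\downarrow\sum_ix_i-N_\uparrow\sum_ky_k-\sum_az_a\Big)\Big].
$$

This factor is translation invariant, is unchanged by conversion, and produces the phases (3.5). Because the minimizer is real, there is no term linear in $\theta$, and

$$
\varepsilon(\theta)-\varepsilon(0)\le\frac{\theta^2N^3}{2L^2\min_\sigma m_\sigma}.
$$

At $P_*$ we have $|\theta|\le\pi m_b/M=O(1/N)$ and $P_*^2/2M=O(n/L)$. Together with $E(P)\ge\varepsilon(0)$, this gives Eq. (4.1).

Thus $k_F$ remains a global minimum in the thermodynamic limit, whatever the interaction and detuning. In a spin-rotation invariant gas with a spin gap, states with $S\ge3/2$ lie a finite distance higher, so this is the minimum of the $S=1/2$ branch.

## V. Theory of the Soliton Branch at High Density

In the resonance model, atoms and molecules cross freely and the transformation (3.4) is not available. Let $E_S(P)$ be the lowest energy on the periodic ring at momentum $P$, with $S=0$ for even $N$ and $S=1/2$ for odd $N$.

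**Theorem 2.** *Let $\mu/\Delta$ be bounded, $h$ small and $L\ge l_s$. For both values of $S$ and all $P$,*

$$
E_S(P)-E_S(0)\ge\frac\Delta h\Big[W\Big(\frac{\pi P}{k_F}\Big)-Ch^{1/3}\frac L{l_s}\Big]. \tag{5.1}
$$

*If $h\to0$ at fixed $\mu/\Delta$, with $1\ll L/l_s\ll h^{-1/3}$ and $\pi P/k_F\to p$, then*

$$
\frac h\Delta\,\big[E_S(P)-E_S(0)\big]\to W(p). \tag{5.2}
$$

Equation (3.12) makes the failure of pinning explicit. On these rings, with $v_c=hc\sqrt\Delta$ and $P_*$ as above,

$$
E_{1/2}(P_*)-E_{1/2}(0)\ge\tfrac23\,n v_c\,[1-o(1)]\gg\Delta. \tag{5.3}
$$

Moreover, every minimizing momentum lies within $o(k_F)$ of an even multiple of $k_F$. Both statements hold for any fixed $t_b\ne0$ and $\epsilon_b$ at high enough density. Physically, the soliton costs an energy of order $\Delta/h$, which one bound atom cannot repay.

### A. Atoms in a Classical Pair Field

We take $t_b=h>0$, since its sign can be absorbed into $\hat b$. Let $T_F$ and $T_b$ be the kinetic energies of atoms and molecules, $N_F$ the number of free atoms, and $\mathcal T=T_F+N_F$. For a set $Q$ of molecular momenta, with $N_Q$ molecules in it, define

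$$
B_Q=L^{-1/2}\sum_{q\in Q}\sum_kb_q^\dagger c_{q-k\downarrow}c_{k\uparrow}.
$$

At fixed $N$ we may replace $\hat H$ by

$$
K=\hat H+\epsilon_b\hat N/2=T_F-\mu N_F+T_b+h\,(B_{\rm all}+B_{\rm all}^\dagger).
$$

Write $B_Q=\sum_ka_kc_{k\uparrow}$. The commutation relations give

$$
a_ka_k^\dagger\le\{a_k,a_k^\dagger\}=\frac1L\sum_{q\in Q}\big(b_q^\dagger b_q+c^\dagger_{q-k\downarrow}c_{q-k\downarrow}\big).
$$

Also $\sum_k(1+k^2)^{-1}\le L$ for $L\ge2$. The Cauchy-Schwarz inequality then yields

$$
|\langle B_Q\rangle|\le\langle N_Q+N_F\rangle^{1/2}\langle\mathcal T\rangle^{1/2}. \tag{5.4}
$$

The same argument applies to a function $D(x)$ with $L^2$ norm $\|D\|$, and to a bounded molecular operator $O$:

$$
\Big|\Big\langle\int D^*\hat\psi_\downarrow\hat\psi_\uparrow\Big\rangle\Big|\le\|D\|\langle\mathcal T\rangle^{1/2},\qquad
\Big|\Big\langle\frac{O^\dagger}{\sqrt L}\sum_kc_{q-k\downarrow}c_{k\uparrow}\Big\rangle\Big|\le\|O\|\langle\mathcal T\rangle^{1/2}. \tag{5.5}
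$$

From $T_F-\mu N_F\ge\mathcal T/2-CL$ and Eq. (5.4) we obtain

$$
K\ge\mathcal T/4+T_b-CL-4h^2\hat N. \tag{5.6}
$$

Since $h^2N=2L$, any state with $\langle K\rangle\le CL$ has $\langle\mathcal T\rangle,\langle T_b\rangle\le CL$.

Now let $K_F[D]=T_F-\mu N_F+\int(D^*\hat\psi_\downarrow\hat\psi_\uparrow+h.c.)$. We claim that in every atomic state

$$
\langle K_F[D]\rangle\ge\int e(|D|^2)\,dx-Ch^{1/2}\big(L+\|D\|^2+h^{-2}\|D'\|^2+\langle\mathcal T\rangle\big). \tag{5.7}
$$

Divide the ring into equal intervals of length $a\in[h^{-1/2},2h^{-1/2}]$, and replace $D$ by its mean $D_j$ on each. The change has norm at most $a\|D'\|$. By Eq. (5.5), it alters the energy by at most $2a\|D'\|\langle\mathcal T\rangle^{1/2}$.

Neumann conditions on the intervals can only lower the energy. Each interval is then a BCS problem with ground energy $\sum_k(\xi_k-\sqrt{\xi_k^2+|D_j|^2})$, where $k=0,\pi/a,2\pi/a,\dots$. The summand is monotone in $k$, so the sum is $a\,e(|D_j|^2)+O(1+|D_j|)$.

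Finally, $|\partial e(|D|^2)/\partial|D||\le C(1+|D|)$. Restoring $D$ in $e$ therefore costs at most $C(L^{1/2}+\|D\|)\,a\|D'\|$. These three errors give Eq. (5.7).

Conversely, suppose $|D|\le C$ and $\|D'\|^2\le Ch^2L$. The product of BCS ground states with Dirichlet conditions on the same intervals is a singlet, and the same estimates give

$$
\langle K_F[D]\rangle\le\int e(|D|^2)\,dx+CLh^{1/2},\qquad\langle\mathcal T\rangle\le CL. \tag{5.8}
$$

Here $\langle\mathcal T\rangle$ is finite because the occupations decay as $k^{-4}$. Occupying the lowest level of one interval by a single $\uparrow$ atom costs $O(1)$ and gives an $S=1/2$ state with the same bounds.

### B. Lower Bound

We show that every state of particle number $N$ and momentum $P=p/h^2$ obeys

$$
\langle K\rangle\ge Le(1)+W(p)/h-CLh^{1/2}. \tag{5.9}
$$

We may assume $\langle K\rangle\le A(0)L$, since otherwise Eq. (5.9) is immediate. Then $\langle\mathcal T\rangle,\langle T_b\rangle\le CL$.

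Let $Q=\{|q|\le\Lambda\}$ with $\Lambda=h^{1/4}$. The molecules outside $Q$ have mean number at most $2\langle T_b\rangle/\Lambda^2\le CLh^{-1/2}$. We drop their kinetic energy, which is positive. We also drop their coupling, which by Eq. (5.4) is at most $CLh^{3/4}$ in magnitude.

For the modes in $Q$ we use the coherent state identities

$$
b_q=\int\alpha_q\,|\alpha\rangle\langle\alpha|,\qquad b_q^\dagger b_q=\int(|\alpha_q|^2-1)\,|\alpha\rangle\langle\alpha|.
$$

The state defines a probability distribution of $\alpha$ (its Husimi function), with average $\mathbb E$, and a conditional atomic state for each $\alpha$. Put

$$
D_\alpha(x)=hL^{-1/2}\sum_{q\in Q}\alpha_qe^{iqx}\equiv\beta_\alpha(hx).
$$

The $-1$ in the second identity costs $CL\Lambda^3$, so

$$
\langle K\rangle\ge\mathbb E\Big[\frac{\|D_\alpha'\|^2}{2h^2}+\langle K_F[D_\alpha]\rangle_\alpha\Big]-CLh^{3/4}.
$$

The averages of $\|D_\alpha\|^2$, $h^{-2}\|D'_\alpha\|^2$ and $\langle\mathcal T\rangle_\alpha$ are all at most $CL$. Equation (5.7) therefore gives

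$$
\langle K\rangle\ge Le(1)+Le'(1)\,\mathbb E(\bar\rho-1)+h^{-1}\,\mathbb E\,\mathcal E[\beta_\alpha]-CLh^{1/2}. \tag{5.10}
$$

Because $W$ is concave on $[0,\pi]$, knowing the average momentum is not enough. We need the distribution to be concentrated.

We have $\bar\rho=h^2L^{-1}\sum_Q|\alpha_q|^2$ and $\mathcal P=h^2\sum_Qq|\alpha_q|^2$. Integrating over the phases of the $\alpha_q$ removes all off-diagonal elements in the occupation basis. Given the occupations $n_q$, the $|\alpha_q|^2$ are then independent Gamma variables with mean and variance $n_q+1$.

The conservation laws fix $\sum_Qn_q=N/2$ and $\sum_Qq\,n_q=P$, up to the contributions of the atoms and of the modes outside $Q$. In mean absolute value these are at most $CL/\Lambda^2$ and $CL/\Lambda$ respectively. Using $\sum_Qq=0$ and $L\ge1/h$, we find

$$
\begin{aligned}
\mathbb E|\bar\rho-1|&\le Ch^2L^{-1}\big(L\Lambda^{-2}+\sqrt N\big)\le Ch^{3/2},\\
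\mathbb E|\mathcal P-p|&\le Ch^2\big(L\Lambda^{-1}+\sqrt L\big)\le CLh^{7/4}.
\end{aligned}
$$

Insert Eq. (3.13) into Eq. (5.10) and use the Lipschitz bound on $W$. This gives Eq. (5.9).

### C. Upper Bound

Let $\beta$ have $\bar\rho=1$ and $\mathcal P[\beta]=p=h^2P$, with $|p|$, $\max|\beta|$ and $\mathcal E[\beta]$ bounded. We construct a state with exactly the prescribed $N$, $P$ and $S$ such that

$$
\langle K\rangle\le Le(1)+\mathcal E[\beta]/h+CLh^{1/3}. \tag{5.11}
$$

The idea is to start with slightly too few molecules and use the missing ones to correct both conserved quantities.

*Product state.* Put $\delta=h^{2/3}$ and $D(x)=\sqrt{1-\delta}\,\beta(hx)$. Take the molecular coherent state with $\langle\hat b\rangle=D/h$, times the atomic state of Eq. (5.8). This state has spin $S$, and its energy is at most $Le(1)+\mathcal E[\beta]/h+CLh^{1/2}$.

*Choice of a sector.* Decompose the state into components of definite particle number $N'$ and momentum $P'$. The Poisson statistics of the molecules and the bound $\langle\mathcal T\rangle\le CL$ give

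$$
\langle|N'-(1-\delta)N|\rangle\le CLh^{-1/2},\qquad\langle|P'-(1-\delta)P|\rangle\le CL.
$$

By Markov's inequality, components of total weight at least $1-Ch^{1/3}$ satisfy

$$
\tfrac12\delta N\le N-N'\le\tfrac32\delta N,\qquad|P-P'|\le CLh^{-1/3}. \tag{5.12}
$$

The operator $K+CL+4h^2\hat N$ is nonnegative by Eq. (5.6), is diagonal in $(N',P')$, and has mean $O(L)$. On one of the components (5.12), its expectation therefore exceeds that mean by at most $CLh^{1/3}$. There $h^2N'$ differs from its mean by $O(Lh^{2/3})$. So this component has energy at most $CLh^{1/3}$ above that of the product state, and Eq. (5.6) gives it $\langle\mathcal T\rangle\le CL$.

*Correction of $N$ and $P$.* We must add $m=(N-N')/2$ molecules with total momentum $P-P'$. The number $m$ is an integer of order $Lh^{-4/3}$. Any integer is a sum of $m$ integers taking two adjacent values, so two adjacent modes suffice. Their momenta obey $|q|\le|P-P'|/m+2\pi/L\le Ch$.

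Add the molecules with the isometry $J$ that shifts the occupations, $|n_q\rangle\to|n_q+m_q\rangle$. The kinetic energy rises by at most $Cmh^2\le CLh^{2/3}$. Since $\sqrt{n_q+m_q}-\sqrt{n_q}\le\sqrt m$, we have $\|J^\dagger b_qJ-b_q\|\le\sqrt m$. By Eq. (5.5), the coupling energy changes by at most $Ch\sqrt{mL}\le CLh^{1/3}$. This proves Eq. (5.11).

Taking $\beta\equiv1$ in Eq. (5.11) and combining it with Eq. (5.9) gives Eq. (5.1). Taking the fields of Eq. (3.14), and letting $p_1\to p$ last, gives the matching upper bound in Eq. (5.2). This completes the proof of Theorem 2.

### D. Deep BEC Side

For $\mu/\Delta\to-\infty$, $e''$ becomes constant on $[0,1]$, and $W$ reduces to the Gross-Pitaevskii curve that Ref. [3] obtained for $S=0$.

For $S=1/2$, Ref. [3] used an effective theory of repulsive molecules and one atom, coupled by a local repulsion $g'$. That theory has no pinning at any coupling. As a quantum problem it consists of bosons and one distinguishable particle. Its ground state is therefore unique and positive, and has $P=0$.

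The same holds for its semiclassical energy,

$$
\int dx\,\Big[\tfrac12|b'|^2+g(|b|^2-n_s)^2+|\psi'|^2+g'|b|^2|\psi|^2\Big],
$$

at fixed particle numbers. Replacing $(b,\psi)$ by $(|b|,|\psi|)$ does not raise the energy and sets the momentum to zero. A nonnegative minimizer $b$ solves a linear second order equation, so it cannot have a zero. A dark soliton has a zero and thus lies strictly above the minimum.

The opposite conclusion of Ref. [3] comes from restricting $b$ to the grey soliton family, which has no density dip at zero momentum. The Bethe ansatz results of Ref. [4] concern a different Hamiltonian and are not affected.

## VI. Conclusion

The pinning of the spin excitation at $k_F$ needs neither integrability nor a semiclassical limit. It follows from the sign structure of the wave function whenever molecules cannot pass through atoms, and in every single-channel gas of the form (3.1). It is not a universal property of one dimension, however. In the resonance model at high density, the lowest energy at fixed momentum is the grey soliton curve (3.9), with its maximum at $k_F$.

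Two limits of these results should be kept in mind. Theorem 1 gives a strict minimum at finite size, but does not exclude further minima becoming degenerate with it as $L\to\infty$. Theorem 2 covers rings of diverging length in units of $l_s$, but not $L\to\infty$ at fixed $h$, and it locates the minimum only to within $o(k_F)$. Removing these restrictions, and finding the density at which the minimum leaves $k_F$, remain open problems.
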